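\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\mv}{\mathrm{mv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cst}[2]{\langle #1\rangle_{#2}}
\newcommand{\ax}[1]{\textup{\textbf{(#1)}}}

\newcounter{remark}
\newenvironment{remark}
{\begin{quote}\refstepcounter{remark}\textsc{Remark} \arabic{remark}:}
{\end{quote}}
\newenvironment{proof}{\medskip\noindent\textbf{Proof:} }
{\hspace*{\fill}$\blacksquare$\par\medskip}

\begin{document}

\title{Bi-capacities:\\ Recursivity, Efficiency and Interaction without Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
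\maketitle

\begin{abstract}
Grabisch and Labreuche obtained the interaction index of a bi-capacity from a
recursion formula and three prescribed starting points. We show that nothing
needs to be prescribed, and that no axiom of linearity or symmetry is required.
We consider games with $k+1$ ordered levels, bi-capacities being the case
$k=2$, and we determine all indices, linear or not, which satisfy the recursion
formula and a generalized efficiency condition. They differ from the Shapley
interaction index by $k!-1$ explicit terms, each containing one arbitrary
function. Hence these two axioms alone characterize the index for classical
games. For bi-capacities they do not, and it suffices to add the left-null
axiom for single players. For every $k$ we give a null axiom which completes
the characterization, and prove that its order cannot be lowered. The results
hold on the class of all games, on the class of monotone games, and on the
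class of voting games.
\end{abstract}

\section{Introduction}
The interaction index extends the Shapley value \cite{sha53} from players to
coalitions, and is a standard tool for interpreting a capacity. Grabisch and
Roubens \cite{grro99} characterized it by linearity, a dummy axiom, symmetry,
efficiency, and a recursion formula which compares a coalition acting as one
player with its subcoalitions. Fujimoto, Kojadinovic and Marichal
\cite{fukoma06} showed that the recursion can be replaced by a consistency
condition on partnerships.

When scores lie on a bipolar scale, each player can be a defender, neutral, or
a defeater, and capacities give way to bi-capacities \cite{grla05} and
bi-cooperative games \cite{bil00}. Their interaction index $I^v_{S,T}$ depends
on two disjoint coalitions. By the main theorem of Grabisch and Labreuche
\cite[Th.~4]{grla05}, it is the only solution of two recursion formulas, once
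$I^v_{i,\emptyset}$, $I^v_{\emptyset,i}$ and $I^v_{i,j}$ are given. The first
two of these starting points are justified by six axioms
\cite[Th.~3]{grla05}, and the third one is chosen by analogy. Lange and
Grabisch \cite{lagr11} later axiomatized the whole index, and the generalized
efficiency condition used below is, to our knowledge, due to them. The index
was extended to products of lattices in \cite{grla07}, and a related index for
multichoice games was axiomatized in \cite{rigrla20}.

As far as we know, all these axiomatizations rest on linearity (or additivity)
together with null and symmetry axioms. This has a price: bi-capacities do not
form a vector space, and ternary voting games \cite{fema97} cannot even be
added. For the Shapley value of classical games, several ways of avoiding
linearity are known \cite{you85,hama89,cahu18}. It is also known that axioms
on merged players may make symmetry redundant, as Casajus \cite{cas12} showed
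for the Banzhaf value.

\medskip

The natural question is then whether recursivity and generalized efficiency
determine the interaction index by themselves. We answer it for any number
$k+1$ of levels, by finding all the solutions (Theorem~\ref{th:all}). The
answer is positive for $k=1$. In general there is one arbitrary function for
each permutation of $\{1,\ldots,k\}$ other than the identity, and a weak null
axiom removes them all (Theorem~\ref{th:char}). For bi-capacities the outcome
is that \emph{recursivity, generalized efficiency and the left-null axiom for
single players characterize the index of \cite{grla05}}. Linearity, fairness,
left-right symmetry, the right-null axiom, ordinary efficiency and the three
starting points are all consequences. Ordinary efficiency could not play the
role of the generalized one, even with all the other axioms of \cite{grla05}
(Remark~\ref{rem:E}). Our only convention related to symmetry is that the name
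given to a merged player is immaterial.

After some preliminaries (Section~\ref{sec:prel}), we state the axioms and
exhibit a family of solutions (Section~\ref{sec:ax}). We then apply the
M\"obius transform, not to a game, but to the index seen as a function on the
lattice of games (Section~\ref{sec:mob}). This is what replaces linearity.
Section~\ref{sec:all} shows that there are no other solutions, and
Section~\ref{sec:char} gives the characterization, its sharpness, and its
particular cases.

Throughout, $U$ is an infinite set of potential players, and $N,M$ are finite,
possibly empty, subsets of $U$. Braces around singletons and pairs are often
dropped. The symbol $\one[\cdot]$ is 1 if the enclosed condition holds, and 0
otherwise.

\section{Preliminaries}
\label{sec:prel}
Fix $k\geq1$. The elements of $L:=\{0,\ldots,k\}$ are the \emph{levels}. An
element $a$ of $L_+:=\{1,\ldots,k\}$ also stands for the \emph{step} from
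level $a-1$ to level $a$. Elements of $L^N$ are \emph{profiles}. We write
$\cst{a}{K}$ for the profile on $K$ constantly equal to $a$, $z_{-K}$ for the
profile $z$ deprived of its coordinates in $K$, and $a1_j$ for the profile
equal to $a$ at $j$ and to 0 elsewhere.

A \emph{game} on $N$ is a function $v:L^N\longrightarrow\R$; up to
normalization, this is a multichoice game \cite{hsra93}. In order to treat
several classes at once, we fix a nonempty set $Y\subseteq\R$, and a relation
$\preceq$ on $L$ which is either equality or the usual order. We extend
$\preceq$ coordinatewise and put
\[
\G(N):=\{v:L^N\longrightarrow Y\mid z\preceq z'\text{ implies }v(z)\leq v(z')\},
\qquad \G:=\bigcup_N\G(N).
\]
Thus $\G$ is the class of all $Y$-valued games, or of all monotone $Y$-valued
games. It is closed under the following two operations. For $K\subseteq N$ and
$y\in L^K$, the \emph{restricted game} $v(y,\cdot)$ is the game on $N\setminus
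K$ obtained by freezing $K$ at $y$. For $\emptyset\neq S\subseteq N$ and a
name $[S]\in U\setminus(N\setminus S)$, the \emph{reduced game} on
$(N\setminus S)\cup\{[S]\}$ is given by
$v_{[S]}(z,\cst{b}{[S]}):=v(z,\cst{b}{S})$, for $b\in L$.

For $x\in L^N$, let $P(x):=\{i\mid x_i>0\}$ be its \emph{support} and
$A(x):=\{x_i\mid i\in P(x)\}$ its \emph{set of steps}. We call $x$
\emph{simple} if $x\neq0$ and its nonzero coordinates are pairwise distinct.
With $P=P(x)$, the \emph{derivative} $\Delta_xv$ is the function on
$L^{N\setminus P}$ given by
\[
\Delta_xv(z):=\sum_{B\subseteq P}(-1)^{|P\setminus B|}
v\big((x_i)_{i\in B},(x_i-1)_{i\in P\setminus B},z\big).
\]

An \emph{index} $I$ assigns a real number $I^v(x)$ to each $v\in\G(N)$ and
each $x\in L^N\setminus\{0\}$, for all $N$. It is not assumed to be linear or
regular in any way. For a real function $u$ on $L^M$, with $m=|M|$, let
\[
\Gamma(u):=\sum_{K\subseteq M}\frac{|K|!\,(m-|K|)!}{(m+1)!}\,
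u(\cst{k}{K},\cst{0}{M\setminus K}).
\]
The \emph{Shapley interaction index} \cite{grro99,grla05,grla07} is
$\Sh^v(x):=\Gamma(\Delta_xv)$.

For $k=2$, the levels $0,1,2$ are those of defeaters, neutral players and
defenders, so that $L^N$ is the lattice $\Q(N)$ of pairs of disjoint
coalitions. The quantity $I^v_{S,T}$ of \cite{grla05} is $I^v(x)$, where $x$
equals 2 on $S$, 1 on $T$, and 0 elsewhere.

\section{Recursivity and efficiency}
\label{sec:ax}

\subsection{The axioms}
\begin{quote}
\textbf{Recursivity (R):} for all $v\in\G(N)$, $x\neq0$ and $a\in A(x)$, with
$S:=\{i\mid x_i=a\}$, and for any name $[S]$,
\[
I^v(x)=I^{v_{[S]}}(x_{-S},\cst{a}{[S]})
-\sum_{\emptyset\neq K\subsetneq S}I^{v(\cst{a-1}{K},\cdot)}(x_{-K}).
\]
\end{quote}
For $k=1$ this is the axiom of \cite{grro99}. For $k=2$, the cases $a=2$ and
$a=1$ are the two formulas of \cite{grla05}.
\begin{quote}
\textbf{Generalized efficiency (GE):} for all $v\in\G(N)$ and all simple $x$,
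with $M:=N\setminus P(x)$,
\begin{equation}
\label{eq:GE}
\sum_{j\in M}\sum_{a=1}^kI^v(x+a1_j)=\Delta_xv(\cst{k}{M})-\Delta_xv(\cst{0}{M}).
\end{equation}
\end{quote}
When the other players go from the bottom to the top level, the derivative
with respect to $x$ changes, and the axiom asks that their interactions with
$x$ add up to this change. Ordinary efficiency is (\ref{eq:GE}) for $x=0$. We
do not assume it.

Player $i$ is \emph{$a$-null} in $v$ if
$v(\cst{a}{i},\cdot)=v(\cst{a-1}{i},\cdot)$.
\begin{quote}
\textbf{Null axiom (N):} let $x$ be simple with $|P(x)|\leq k-1$. If
$x_i=a\geq2$ and $i$ is $a$-null in $v$, then $I^v(x)=0$.
\end{quote}
This axiom is void for $k=1$. For $k=2$ it is exactly the left-null axiom of
\cite{grla05}, which bears only on $I^v_{i,\emptyset}$.

\subsection{A family of solutions}
Given maps $\tau:L_+\longrightarrow L$ and $G:\G\longrightarrow\R$, we define
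an index by
\[
J^v_{\tau,G}(x):=\sum_{B\subseteq P}(-1)^{|P\setminus B|}G\big(v(y^B,\cdot)\big),
\qquad
y^B_i:=\begin{cases}\tau(x_i),&\text{if }i\in B\\
x_i-1,&\text{if }i\in P\setminus B,\end{cases}
\]
where $P=P(x)$. Since $\Gamma$ is linear, $\Sh=J_{\id,\Gamma}$. For a
permutation $\pi$ of $L_+$, we put
\[
D_{\pi,G}:=J_{\tau,G}\quad\text{with }\tau(a):=\pi(a)-1.
\]
Let $\mv(\pi):=\{a\mid\pi(a)\neq a\}$ be the set of steps moved by $\pi$. If
$\pi$ fixes $x_i$ for some $i\in P$, the terms $B$ and $B\cup i$ cancel. Hence
\begin{equation}
\label{eq:fix}
D^v_{\pi,G}(x)=0\quad\text{unless }A(x)\subseteq\mv(\pi).
\end{equation}

\begin{proposition}
\label{prop:sol}
\begin{itemize}
\item[(i)] Every $J_{\tau,G}$ satisfies \ax{R}.
\item[(ii)] For all $x\in L^N$ and $j\notin P(x)$, we have
$\sum_{a=1}^kD^v_{\pi,G}(x+a1_j)=0$.
\item[(iii)] $\Sh$ satisfies \ax{N}, and satisfies (\ref{eq:GE}) for all
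$x\in L^N$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Fix $v,x,a,S$ as in \ax{R}. For $C\subseteq S$, put
\[
h(C):=\sum_{B\subseteq P\setminus S}(-1)^{|P\setminus(S\cup B)|}
G\big(v(y^{B\cup C},\cdot)\big).
\]
For $K\subsetneq S$, including $K=\emptyset$, the index of $x_{-K}$ in
$v(\cst{a-1}{K},\cdot)$ is $\sum_{C\subseteq S\setminus K}(-1)^{|S\setminus
(K\cup C)|}h(C)$. By M\"obius inversion these expressions add up to $h(S)$
when $K$ runs over all subsets of $S$, and $K=S$ contributes $h(\emptyset)$.
So their sum over $K\subsetneq S$ is $h(S)-h(\emptyset)$, which is the index
of $(x_{-S},\cst{a}{[S]})$ in $v_{[S]}$.

(ii) We have
\[
\sum_{a}J^v_{\tau,G}(x+a1_j)=\sum_{B\subseteq P}(-1)^{|P\setminus B|}\sum_a
\Big[G\big(v(y^B,\cst{\tau(a)}{j},\cdot)\big)-G\big(v(y^B,\cst{a-1}{j},\cdot)\big)\Big].
\]
If $\tau(a)=\pi(a)-1$, the inner sum is zero because $\pi$ is a permutation.

(iii) If $i$ is $x_i$-null then $\Delta_xv=0$, which gives \ax{N}. For
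$\tau=\id$ and $G=\Gamma$ the inner sum above telescopes. What remains is the
Shapley value of $j$ in the classical game
$K\mapsto\Delta_xv(\cst{k}{K},\cst{0}{M\setminus K})$ on $M=N\setminus P$, and
the efficiency of the Shapley value gives (\ref{eq:GE}).
\end{proof}

The next lemma shows that the indices $D_{\pi,G}$ are independent, and that
\ax{N} excludes them.

\begin{lemma}
\label{lem:null}
Let $D=\sum_{\pi\neq\id}D_{\pi,G_\pi}$. If $D$ satisfies \ax{N}, in particular
if $D=0$, then each $G_\pi$ is constant on each $\G(M)$. Conversely, if each
$G_\pi$ is constant on each $\G(M)$, then $D=0$.
\end{lemma}
\begin{proof}
The converse is clear. Since $\G(M)$ is closed under pointwise maximum, it
suffices to take $u\leq u'$ in $\G(M)$ and to prove that
$g_\pi:=G_\pi(u')-G_\pi(u)$ is zero for all $\pi\neq\id$.

Let $\sigma\neq\id$, and assume by decreasing induction that $g_\pi=0$
whenever $\mv(\pi)\supsetneq\mv(\sigma)$. Let $A$ be $\mv(\sigma)$ without its
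least element, and let $a:=\max A$. Then $|A|\leq k-1$ and $\sigma(a)<a$, so
that $a\geq2$. Take distinct players $i_b\notin M$ for $b\in A$, and let $x$ be
the simple profile equal to $b$ at $i_b$ and to 0 on $M$. For $\theta\in L^A$
with $\theta_a\neq a$, define a game by
\[
w(y,z):=\begin{cases}u'(z),&\text{if }y_{i_b}\geq\theta_b\text{ for all }b\in A\\
u(z),&\text{otherwise.}\end{cases}
\]
This game belongs to $\G$, and $i_a$ is $a$-null in it. Putting
$t_b(\ell):=\one[\ell\geq\theta_b]$, axiom \ax{N} gives
\[
0=D^w(x)=\sum_{\pi\neq\id}g_\pi\prod_{b\in A}\big(t_b(\pi(b)-1)-t_b(b-1)\big).
\]
The last expression is linear in each $t_b$. Therefore it still vanishes for
\[
t_b(\ell)=\one[\ell=\sigma(b)-1]=\one[\ell\geq\sigma(b)-1]-\one[\ell\geq\sigma(b)],
\]
where for $b=a$ both thresholds differ from $a$, as required. Since
$\sigma(b)\neq b$ on $A$, we find that the sum of $g_\pi$ over all $\pi$
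agreeing with $\sigma$ on $A$ is zero. Such a $\pi$ moves every element of
$A\cup\sigma(A)=\mv(\sigma)$, and if it moves nothing else then $\pi=\sigma$.
By the induction hypothesis, $g_\sigma=0$.
\end{proof}

\section{M\"obius transform of functions of games}
\label{sec:mob}
In this section $Y$ is finite, and $E$ is any finite set of players. Let
$Y':=Y\setminus\{\min Y\}$. A \emph{test} is a pair $(z,c)\in L^E\times Y'$,
and a game $v$ \emph{passes} it if $v(z)\geq c$. We order tests by
\[
(z,c)\sqsubseteq(z',c')\quad\text{iff}\quad z\preceq z'\text{ and }c\geq c'.
\]
The tests passed by $v\in\G(E)$ form an up-set. Conversely, an up-set $H$
comes from exactly one game in $\G(E)$, namely $v(z)=\max(\{\min
Y\}\cup\{c\mid(z,c)\in H\})$. An up-set is determined by the antichain of its
minimal elements. Hence games $u\in\G(E)$ correspond bijectively to antichains
$\cA$ of tests, and $v\geq u$ holds iff $v$ passes all tests in $\cA$. By
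M\"obius inversion \cite{rot64} on $(\G(E),\leq)$, every function
$F:\G(E)\longrightarrow\R$ has a unique expansion
\begin{equation}
\label{eq:mob}
F(v)=\sum_{\cA\text{ antichain}}m_F(\cA)\,\chi_\cA(v),\qquad
\chi_\cA(v):=\prod_{(z,c)\in\cA}\one[v(z)\geq c].
\end{equation}

It is convenient to read an antichain player by player. Fix $r\geq0$ and
$c=(c_1,\ldots,c_r)\in(Y')^r$, and let $\Lambda:=L^r$. An element
$X\in\Lambda^E$ is the same thing as a list $z^1,\ldots,z^r$ of profiles in
$L^E$, with $X_i=(z^1_i,\ldots,z^r_i)$. We put
\[
\widehat F(X):=m_F\big(\{(z^1,c_1),\ldots,(z^r,c_r)\}\big)
\]
if these $r$ tests are distinct and form an antichain, and $\widehat F(X):=0$
otherwise. The map $F\mapsto\widehat F$ is linear, and $F$ is determined by
the functions $\widehat F$ for all choices of $(r,c)$.

A map $\varphi:L^{E'}\longrightarrow L^E$ is an \emph{embedding} if $z\preceq
z'$ is equivalent to $\varphi(z)\preceq\varphi(z')$. It is then injective, and
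it acts on tests and on lists of profiles in the obvious way. Renaming
coordinates, duplicating a coordinate and inserting constant coordinates are
embeddings.

\begin{lemma}
\label{lem:emb}
Let $\varphi:L^{E'}\longrightarrow L^E$ be an embedding, let
$F:\G(E')\longrightarrow\R$, and let $F^\varphi(v):=F(v\circ\varphi)$ for
$v\in\G(E)$. Then
\[
\widehat{F^\varphi}(X)=\begin{cases}\widehat F(X'),&\text{if }X=\varphi(X')
\text{ for some }X'\in\Lambda^{E'}\\0,&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
We have $\chi_\cA(v\circ\varphi)=\chi_{\varphi(\cA)}(v)$. Moreover $\varphi$
is injective on tests, and a set of tests is an antichain iff its image is
one. So $F^\varphi=\sum_\cA m_F(\cA)\chi_{\varphi(\cA)}$ is the expansion
(\ref{eq:mob}) of $F^\varphi$.
\end{proof}

\section{The solutions of recursivity and efficiency}
\label{sec:all}
We return to an arbitrary set $Y$.

\begin{theorem}
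\label{th:all}
An index $I$ on $\G$ satisfies \ax{R} and \ax{GE} if and only if
\begin{equation}
\label{eq:all}
I=\Sh+\sum_{\pi\neq\id}D_{\pi,G_\pi}
\end{equation}
for some maps $G_\pi:\G\longrightarrow\R$, where $\pi$ runs over the
permutations of $\{1,\ldots,k\}$. Each $G_\pi$ is unique up to an additive
constant on each $\G(M)$. Any such index satisfies (\ref{eq:GE}) for all $x$,
including $x=0$.
\end{theorem}

We need a combinatorial lemma. When $\Lambda$ has one element, it is the
theorem of Gottlieb \cite{got66} and Kantor \cite{kan72} on the rank of
inclusion matrices, in the form used by Cameron \cite{cam90}. We include a
proof for completeness.

\begin{lemma}
\label{lem:comb}
Let $\Lambda$ be a set, and let $e:\Lambda\longrightarrow\R$ be not
identically zero. If a real function $g$ on $\bigcup_M\Lambda^M$ satisfies
\[
\sum_{j\in M}e(X_j)\,g(X_{-j})=0\quad\text{for all finite }M\subseteq U
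\text{ and all }X\in\Lambda^M,
\]
then $g=0$.
\end{lemma}
\begin{proof}
Choose $\mu$ with $e(\mu)\neq0$. We show that $g(X)=0$ by induction on the
number of coordinates of $X$ different from $\mu$. Fix $Z\in\Lambda^{M_0}$
with no coordinate equal to $\mu$, and put $h(C):=g(Z,\cst{\mu}{C})$ for
finite $C\subseteq U\setminus M_0$. In the equation for $(Z,\cst{\mu}{C})$,
the terms with $j\in M_0$ vanish by induction. Thus
\begin{equation}
\label{eq:kan}
\sum_{j\in C}h(C\setminus j)=0\quad\text{for all finite }C\subseteq U\setminus M_0.
\end{equation}
Take disjoint sets $C_0,C_1\subseteq U\setminus M_0$ with $|C_0|=m$ and
$|C_1|=m+1$. Let $s_t$ be the sum of $h(C)$ over the $m$-element sets
$C\subseteq C_0\cup C_1$ with $|C\cap C_0|=t$, and let $s_{-1}:=0$. Adding
(\ref{eq:kan}) over the $(m+1)$-element subsets of $C_0\cup C_1$ which meet
$C_0$ in $t$ elements, we obtain
\[
(t+1)s_t+(m-t+1)s_{t-1}=0,\qquad t=0,\ldots,m.
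\]
Hence $s_0=\cdots=s_m=0$, and $s_m=h(C_0)$.
\end{proof}

We can now prove Theorem~\ref{th:all}.

\begin{proof}
Sufficiency and the last assertion follow from Prop.~\ref{prop:sol}, and the
uniqueness of the $G_\pi$ from Lemma~\ref{lem:null}. It remains to prove
necessity. Call an index \emph{homogeneous} if it satisfies \ax{R}, and
\ax{GE} with right-hand side 0. Homogeneous indices form a vector space, which
contains $I-\Sh$ and every $D_{\pi,G}$. We suppose $Y$ finite until Step 5.

\medskip\noindent\emph{Step 1: reduction to one set of steps.} We shall prove
the following claim, for $1\leq d\leq k$.
\begin{quote}
If $D$ is homogeneous and vanishes at all simple $x$ with $|A(x)|>d$, then for
every $A\subseteq L_+$ with $|A|=d$ there are maps $G_\pi$ such that $D$ and
$\sum_{\mv(\pi)=A}D_{\pi,G_\pi}$ agree at all simple $x$ with $A(x)=A$.
\end{quote}
Assume the claim, and subtract these sums from $D$, for all $A$ of size $d$.
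By (\ref{eq:fix}), the result is a homogeneous index which vanishes at all
simple $x$ with $|A(x)|>d-1$. Starting from $I-\Sh$ and $d=k$, we end with a
homogeneous index vanishing at all simple $x$. If $x\neq0$ is not simple,
\ax{R} expresses the index of $x$ through profiles with smaller support. So
this last index is zero, which is (\ref{eq:all}).

\medskip\noindent\emph{Step 2: the functional equation.} Fix $D$ and $A$ as in
the claim. Let $x$ be simple with $A(x)=A$, and let $M:=N\setminus P(x)$. For
$|S|=1$, axiom \ax{R} says that $D^v(x)$ does not change when a player of
$P(x)$ is renamed. Since $U$ is infinite, any two namings of these players
outside $M$ are linked by such changes. We may therefore label each player of
$P(x)$ by its step, regard $A$ as a set of players outside $U$, and write
$D^v(x)=F(w)$, where $w\in\G(A\cup M)$ is the relabelled game. This defines
$F$ on $\G(A\cup M)$ for every finite $M\subseteq U$.

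Consider the terms $D^v(x+a1_j)$ of \ax{GE}. If $a\notin A$, the profile
$x+a1_j$ is simple with $d+1$ steps, and the term is zero. If $a\in A$, we
apply \ax{R} to the two players with step $a$. We obtain
\begin{equation}
\label{eq:fun}
\sum_{j\in M}\sum_{a\in A}\big[F(w^1_{j,a})-F(w^2_{j,a})-F(w^3_{j,a})\big]=0,
\end{equation}
where, for $y\in L^A$ and $z\in L^{M\setminus j}$,
\begin{align*}
w^1_{j,a}(y,z)&:=w(y,z,\cst{y_a}{j}),\\
w^2_{j,a}(y,z)&:=w(y,z,\cst{a-1}{j}),\\
w^3_{j,a}(y,z)&:=w(y[a\leftarrow a-1],z,\cst{y_a}{j}).
\end{align*}
Here $y[a\leftarrow\ell]$ is $y$ with its coordinate $a$ replaced by $\ell$.
Each of these three games is the composition of $w$ with an embedding.

Fix $(r,c)$ and $\Lambda=L^r$ as in Section~\ref{sec:mob}. Write
$f(p,X):=\widehat F(p,X)$ for $p\in\Lambda^A$ and $X\in\Lambda^M$, and let
$o_a:=(a-1,\ldots,a-1)\in\Lambda$. By Lemma~\ref{lem:emb}, (\ref{eq:fun})
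implies that for all $p$, $M$ and $X$,
\begin{equation}
\label{eq:lin}
\sum_{j\in M}\sum_{a\in A}\Big[\big(\one[X_j=p_a]-\one[X_j=o_a]\big)f(p,X_{-j})
-\one[p_a=o_a]\,f(p[a\leftarrow X_j],X_{-j})\Big]=0.
\end{equation}

\medskip\noindent\emph{Step 3: solution of (\ref{eq:lin}).} Let $*$ be a
symbol outside $\Lambda$. Consider the families $\lambda=(\lambda_a)_{a\in A}$
with $\lambda_a\in(\Lambda\setminus\{o_a\})\cup\{*\}$. For such a family, let
$f_\lambda(X)$ be the sum of $f(p,X)$ over all $p$ such that $p_a=\lambda_a$
whenever $\lambda_a\neq*$. Any function $h$ on $\Lambda$ satisfies
\[
h(\nu)=\sum_{\mu\neq o_a}h(\mu)\big(\one[\nu=\mu]-\one[\nu=o_a]\big)
+\Big(\sum_\mu h(\mu)\Big)\one[\nu=o_a].
\]
Applying this in each coordinate of $p$, we get
\begin{equation}
\label{eq:inv}
f(p,X)=\sum_\lambda f_\lambda(X)\prod_{a:\lambda_a\neq*}
\big(\one[p_a=\lambda_a]-\one[p_a=o_a]\big)\prod_{a:\lambda_a=*}\one[p_a=o_a].
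\end{equation}

Fix $\lambda$, and add up (\ref{eq:lin}) over the $p$ which occur in
$f_\lambda$. We examine the contribution of a pair $(j,a)$. If
$\lambda_a\neq*$, then $p_a=\lambda_a\neq o_a$, and the last term of the
bracket is absent. If $\lambda_a=*$, then summing over $p_a$ makes the last
term cancel the one containing $\one[X_j=p_a]$. In both cases the contribution
is $(\one[X_j=\lambda_a]-\one[X_j=o_a])f_\lambda(X_{-j})$, since $X_j\neq*$.
Thus
\[
\sum_{j\in M}e_\lambda(X_j)f_\lambda(X_{-j})=0,\qquad
e_\lambda(\mu):=\sum_{a\in A}\big(\one[\mu=\lambda_a]-\one[\mu=o_a]\big).
\]
By Lemma~\ref{lem:comb}, $f_\lambda=0$ unless $e_\lambda$ vanishes
identically.

The sum of the values of $e_\lambda$ is $-|\{a\mid\lambda_a=*\}|$. Hence
$e_\lambda=0$ iff no $\lambda_a$ is $*$ and the $\lambda_a$ are a
rearrangement of the $o_a$. If $r=0$, then $\Lambda$ has one element, every
$\lambda_a$ is $*$, and so $f=0$. If $r\geq1$, the $o_a$ are distinct. Since
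$\lambda_a\neq o_a$, the condition means that
$\lambda=o_\pi:=(o_{\pi(a)})_{a\in A}$ for a unique permutation $\pi$ with
$\mv(\pi)=A$. Then (\ref{eq:inv}) becomes
\begin{equation}
\label{eq:sol}
f(p,X)=\sum_{\mv(\pi)=A}f(o_\pi,X)\prod_{a\in A}
\big(\one[p_a=o_{\pi(a)}]-\one[p_a=o_a]\big).
\end{equation}

\medskip\noindent\emph{Step 4: proof of the claim.} For $\mv(\pi)=A$, let
$\iota_\pi:L^M\longrightarrow L^{A\cup M}$ be the embedding
$z\mapsto((\pi(a)-1)_{a\in A},z)$. Define $G_\pi$ on each $\G(M)$ by
\[
G_\pi:=\sum_{\cA\neq\emptyset}m_F(\iota_\pi(\cA))\,\chi_\cA.
\]
This does not depend on $(r,c)$. We have $\widehat{G_\pi}(X)=f(o_\pi,X)$ if
$r\geq1$, and $\widehat{G_\pi}=0$ if $r=0$. The value of
$\sum_{\mv(\pi)=A}D_{\pi,G_\pi}$ at $v$ and $x$ is
\[
F'(w):=\sum_{\mv(\pi)=A}\ \sum_{B\subseteq A}(-1)^{|A\setminus B|}\,
G_\pi\Big(w\big((\pi(a)-1)_{a\in B},(a-1)_{a\in A\setminus B},\cdot\big)\Big).
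\]
By Lemma~\ref{lem:emb}, $\widehat{F'}$ is the right-hand side of
(\ref{eq:sol}) if $r\geq1$, and is zero if $r=0$. So $\widehat{F'}=\widehat F$
for all $(r,c)$. Hence $F'=F$, which proves the claim.

\medskip\noindent\emph{Step 5: infinite $Y$.} Fix $c_0\in Y$. For each finite
$Z\subseteq Y$ containing $c_0$, the restriction of $I$ to the $Z$-valued
games of $\G$ satisfies both axioms. It is thus of the form (\ref{eq:all}),
with maps $G^Z_\pi$ which we normalize to vanish at the games constantly equal
to $c_0$. By uniqueness, $G^{Z'}_\pi$ extends $G^Z_\pi$ whenever $Z\subseteq
Z'$. Every game takes finitely many values, so these maps define $G_\pi$ on
$\G$, and (\ref{eq:all}) holds.
\end{proof}

\section{Characterization of the interaction index}
\label{sec:char}

\subsection{The general case}
\begin{theorem}
\label{th:char}
For every $k\geq1$ and every class $\G$ as in Section~\ref{sec:prel}, the
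Shapley interaction index is the only index on $\G$ satisfying \ax{R}, \ax{GE}
and \ax{N}.
\end{theorem}
\begin{proof}
By Prop.~\ref{prop:sol}, $\Sh$ satisfies the three axioms. If $I$ does too,
then $I-\Sh$ satisfies \ax{N}, and it has the form $\sum_\pi D_{\pi,G_\pi}$ by
Theorem~\ref{th:all}. By Lemma~\ref{lem:null}, it is zero.
\end{proof}

The axioms are independent, in the following strong sense.

\begin{proposition}
\label{prop:sharp}
Suppose $|Y|\geq2$. Theorem~\ref{th:char} becomes false after any one of the
following changes:
\begin{itemize}
\item[(i)] \ax{R} is removed;
\item[(ii)] for one nonempty $A\subseteq L_+$, \ax{GE} is not required when
$A(x)=A$;
\item[(iii)] for one step $a\geq2$, \ax{N} is not required for $a$-null
players;
\item[(iv)] $k\geq2$, and \ax{N} is required only when $|P(x)|\leq k-2$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The values $I^v(x)$ with $|P(x)|=1$ do not occur in \ax{GE}. Replace them
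by 0 in $\Sh$.

(ii) Take indeterminates $\xi_1,\ldots,\xi_k$, and let $\xi_B:=\sum_{b\in
B}\xi_b$. Put $Q_A:=\prod_{\emptyset\neq B\subsetneq A}\xi_B$, and $Q_B:=0$ if
$B\not\subseteq A$. For $\emptyset\neq B\subsetneq A$, define $Q_B$ by
decreasing induction through
\begin{equation}
\label{eq:Q}
\sum_{a=1}^k\xi_aQ_{B\cup a}=\xi_BQ_B+\sum_{a\notin B}\xi_aQ_{B\cup a}=0.
\end{equation}
By the same induction, $Q_B$ is a polynomial divisible by
$\prod_{\emptyset\neq C\subsetneq B}\xi_C$. Equation (\ref{eq:Q}) now holds
for every nonempty $B\neq A$.

For a polynomial $Q$ and a real function $u$ on $L^M$, let
\[
\Gamma_Q(u):=\sum_{z\in L_+^M}(\partial_zQ)(0)\,\Delta_zu,\qquad
\partial_z:=\prod_{j\in M}\frac{\partial}{\partial\xi_{z_j}},
\]
where $\Delta_zu$ is a number because $z$ has full support. The Leibniz rule
gives $\sum_{j\in M}\Gamma_Q(\Delta_{a1_j}u)=\Gamma_{\xi_aQ}(u)$. Define
$D^v(x):=\Gamma_{Q_{A(x)}}(\Delta_xv)$. Clearly $D$ satisfies \ax{N}. It
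satisfies \ax{R} by Prop.~\ref{prop:sol}(i), because all profiles in one
instance of \ax{R} have the same set of steps. If $x$ is simple and
$A(x)=B\neq A$, then (\ref{eq:Q}) gives
\[
\sum_{j\notin P(x)}\sum_aD^v(x+a1_j)=\sum_a\Gamma_{\xi_aQ_{B\cup a}}(\Delta_xv)=0.
\]
So $\Sh+D$ satisfies the weakened axioms. To see that $D\neq0$, choose $M$ and
$z\in L_+^M$ with $(\partial_zQ_A)(0)\neq0$, a simple $x$ with $A(x)=A$ and
$N\setminus P(x)=M$, and $c<c'$ in $Y$. Let $v$ equal $c'$ at the profiles
greater than or equal to $(x_{-M},z)$, and $c$ elsewhere. Then
$D^v(x)=(c'-c)(\partial_zQ_A)(0)\neq0$.

For (iii) and (iv), let $G$ be nonconstant on some $\G(M)$. The indices below
satisfy \ax{R} and \ax{GE}, and differ from $\Sh$, by Theorem~\ref{th:all}.

(iii) Take $\Sh+D_{\pi,G}$, where $\pi$ exchanges $a-1$ and $a$. Suppose that
$x_i=b\neq a$ and that $i$ is $b$-null. If $b\neq a-1$, then
$D^v_{\pi,G}(x)=0$ by (\ref{eq:fix}). If $b=a-1$, then $\pi(b)-1=b$, so the
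terms $B$ and $B\cup i$ cancel, and again $D^v_{\pi,G}(x)=0$.

(iv) Take $\Sh+\sum_\pi\mathrm{sgn}(\pi)D_{\pi,G}$, where the term $\pi=\id$
is zero. If $|P(x)|\leq k-2$, there are two steps outside $A(x)$. Exchanging
their images under $\pi$ leaves $D^v_{\pi,G}(x)$ unchanged and reverses the
sign of $\pi$. So the sum vanishes at $x$.
\end{proof}

By (iv), from four levels on, a null axiom on single players is no longer
enough.

\begin{remark}
The two standing conventions cannot simply be dropped. If $U$ were finite, the
indices of single players in games on $U$ itself would occur in no nontrivial
instance of \ax{R} or \ax{GE}. If $k=1$ and names carried weights $c_i$ which
add up under merging, one could add $c_i$ to the index of $i$ in the games on
$\{i\}$ without affecting either axiom. It is however enough to require \ax{R}
for the names $[S]\in S$. Indeed, to rename a player $i$ as $i'$, add $i'$ as
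a player on whom the game does not depend, and compare \ax{R} for $S=\{i,i'\}$
with $[S]=i$ and with $[S]=i'$.
\end{remark}

\subsection{Bi-capacities and classical games}
Let $k=2$, and let us use the notation of \cite{grla05}, in which $v(S,T)$ is
the worth when $S$ is the set of defenders and $T$ the set of defeaters. For
$Y=\R$, our two classes are those of bi-cooperative games and of
bi-capacities, up to additive constants (see Remark~\ref{rem:norm}). The
monotone class with $Y=[-1,1]$ contains the normalized bi-capacities and their
restricted games. The monotone class with $Y=\{-1,1\}$ consists of the ternary
voting games \cite{fema97} and the constant games.

Axiom \ax{GE} requires
\[
\sum_{j\notin S\cup T}\big(I^v_{S\cup j,T}+I^v_{S,T\cup j}\big)
=\Delta_{S,T}v(N\setminus(S\cup T),T)-\Delta_{S,T}v(\emptyset,N\setminus S)
\]
only for $(S,T)$ of the form $(i,\emptyset)$, $(\emptyset,i)$ or $(i,i')$.
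There is one permutation other than the identity, so Theorems~\ref{th:all}
and~\ref{th:char} read as follows.

\begin{corollary}
\label{cor:bi}
On each of these classes, $I$ satisfies \ax{R} and \ax{GE} if and only if
there is a map $G:\G\longrightarrow\R$ such that, with $M:=N\setminus(S\cup
T)$ and $m:=|M|$,
\[
I^v_{S,T}=\sum_{K\subseteq M}\frac{|K|!\,(m-|K|)!}{(m+1)!}
\Delta_{S,T}v(K,N\setminus(K\cup S))
+(-1)^{|S|}\sum_{B\subseteq S\cup T}(-1)^{|B|}G(v^M_B),
\]
where $v^M_B(C,C'):=v(C,C'\cup B)$ for $(C,C')\in\Q(M)$. The second sum
vanishes identically if and only if $I^v_{i,\emptyset}=0$ whenever $i$ is
left-null in $v$.
\end{corollary}

In particular, the right-null axiom and ordinary efficiency already follow
from \ax{R} and \ax{GE}.

\begin{remark}
\label{rem:norm}
We have not imposed $v(\emptyset,\emptyset)=0$, because restricted games in
which some players are frozen as defeaters do not inherit this condition. For
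$Y=\R$ one may instead impose it, and subtract a constant from each restricted
game in \ax{R}. An index satisfying the axioms in that sense extends to $\G$
by $I^v:=I^{v-v(\emptyset,\emptyset)}$, and the extension satisfies our
axioms. So Theorem~\ref{th:char} holds with this convention too, and likewise
for any $k$.
\end{remark}

\begin{remark}
\label{rem:E}
Consider the index equal to $\Sh^v_{S,T}$ when $S$ or $T$ is empty, and to 0
otherwise. It is linear and satisfies \ax{R}. It also satisfies every axiom
imposed on the value in \cite{grla05}, including ordinary efficiency. Hence
those axioms do not determine the third starting point $I^v_{i,j}$, whereas
Corollary~\ref{cor:bi} does.
\end{remark}

Finally, let $k=1$. There is no permutation other than the identity, and two
axioms suffice.

\begin{corollary}
On the class of all set functions, of monotone set functions, or of monotone
$\{0,1\}$-valued set functions, the Shapley interaction index is the only
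index which satisfies \ax{R} and
\[
\sum_{j\in N\setminus i}I^v(ij)=v(N)-v(N\setminus i)-v(i)+v(\emptyset)
\]
for all $N$, all $v\in\G(N)$ and all $i\in N$.
\end{corollary}

Thus this single identity can replace the linearity, dummy, symmetry and
efficiency axioms of \cite{grro99}.

\end{document}
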